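\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\one}{\mathds{1}}
\newcommand{\xn}{(x_n)_{n\in\mathbb{N}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Poissonian Pair Correlations and the Choice of Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension $d\gs2$ the definition of Poissonian pair correlations involves a norm. We determine exactly when the property for finitely many given norms implies it for a further one. In particular, the property for one norm implies it for another only if the two are proportional, so the two definitions in use, with the maximum and the Euclidean norm, are independent for every $d\gs 2$. For the $\ell^p$ norms in the plane we obtain a criterion of M\"untz type: a proper subset of $[1,\infty]$ is the set of exponents for which some sequence has Poissonian pair correlations if and only if it is closed and the sum of its reciprocals converges.
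\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
Let $\xn$ be a sequence in $\bT^d=\bR^d/\mathbb{Z}^d$, and write $(\!(x)\!)$ for the representative of $x\in\bT^d$ in $(-\frac12,\frac12]^d$. The \emph{pair correlation measures} of the sequence are
\[
\nu_N=\frac1N\sum_{\substack{m,n\ls N\\ m\neq n}}\delta_{N^{1/d}(\!(x_m-x_n)\!)},\qquad N\gs1 .
\]
By a \emph{ball} we mean the closed unit ball $B$ of a norm $\|\cdot\|_B$ on $\bR^d$. The sequence has \emph{Poissonian pair correlations with respect to $B$}, or is \emph{$B$-Poissonian} for short, if
\begin{equation}\label{def}
\lim_{N\to\infty}\nu_N(sB)=\lambda(sB)\qquad\text{for all }s>0,
\end{equation}
where $\lambda$ is Lebesgue measure. Thus pairs at distance at most $sN^{-1/d}$ are to be as frequent as they are among independent uniformly distributed points.

For $d=1$ there is only one such notion, and it has been studied intensively since the work of Rudnick and Sarnak \cite{rs}. Aistleitner, Lachmann and Pausinger \cite{alp} and Grepstad and Larcher \cite{gl} showed that it implies uniform distribution. For $d\gs2$, Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich \cite{hklsu} introduced \eqref{def} with the maximum norm, whereas Steinerberger \cite{st} and Marklof \cite{ma} worked with the Euclidean distance. Together these papers give the following result.

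\medskip
\noindent{\bf Theorem A.} {\it A sequence in $\bT^d$ with Poissonian pair correlations for either the maximum norm or the Euclidean norm is uniformly distributed.}
\medskip

The two definitions have since been treated in parallel, with separate theorems for each; see for example the metric results of Bera, Das and Mukhopadhyay \cite{bdm}. This leaves the problem of deciding how the notions attached to different norms are related. Our first theorem solves it for any finite collection of norms.

\begin{theorem}\label{finite}
Let $d\gs2$, $k\gs1$, and let $B_0,B_1,\ldots,B_k\subseteq\bR^d$ be balls. The following are equivalent:
\begin{itemize}
\item[(i)] Every sequence that is $B_j$-Poissonian for $j=1,\ldots,k$ is $B_0$-Poissonian.
\item[(ii)] For all but countably many $z\in\bR$, the function $\|\cdot\|_{B_0}^z$ on $\bR^d\setminus\{0\}$ is a linear combination of $\|\cdot\|_{B_1}^z,\ldots,\|\cdot\|_{B_k}^z$.
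\end{itemize}
\end{theorem}

Infinite collections behave differently. We call the set of all $p\in[1,\infty]$ for which a sequence has Poissonian pair correlations in the $\ell^p$ norm its \emph{set of Poissonian exponents}. It will turn out that no finite set of exponents forces any other, while suitable infinite sets force all of them. In the plane the dividing line is the condition from M\"untz's approximation theorem. We give $[1,\infty]$ its usual compact topology and put $1/\infty=0$.

\begin{theorem}\label{plane}
A set $P\subseteq[1,\infty]$ is the set of Poissonian exponents of some sequence in $\bT^2$ if and only if either $P=[1,\infty]$, or $P$ is closed and
\begin{equation}\label{muntz}
\sum_{p\in P}\frac1p<\infty .
\end{equation}
\end{theorem}

We deduce this from a statement valid in all dimensions. Define $\alpha_d\in(0,\pi/2]$ and $\gamma_d\gs1$ by
\[
\cot\alpha_d=\frac{\log(d-1)}{\pi},\qquad \gamma_d=\frac{\pi}{2\alpha_d},
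\]
so that $\gamma_2=1$ and $\gamma_3=1.16\ldots$

\begin{theorem}\label{general}
Let $d\gs2$ and $P\subseteq[1,\infty]$.
\begin{itemize}
\item[(i)] If $P$ is the set of Poissonian exponents of a sequence in $\bT^d$, then $P$ is closed, and either $P=[1,\infty]$ or $\sum_{p\in P}p^{-\gamma_d}<\infty$.
\item[(ii)] If $P=[1,\infty]$, or if $P$ is closed and satisfies \eqref{muntz}, then $P$ is the set of Poissonian exponents of a sequence in $\bT^d$.
\end{itemize}
\end{theorem}

\subsection{Consequences and examples}
For $k=1$, condition (ii) of Theorem \ref{finite} says that the two norms are proportional.

\begin{corollary}
Let $d\gs2$. If the ball $C$ is not a dilate of the ball $B$, then some sequence in $\bT^d$ is $B$-Poissonian but not $C$-Poissonian. In particular, neither of the two hypotheses in Theorem A implies the other.
\end{corollary}

For $z\neq0$ the functions $\|\cdot\|_p^z$, $1\ls p\ls\infty$, are linearly independent (Lemma \ref{indep}), so a space of dimension $k$ contains at most $k$ of them. This gives the next statement.

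\begin{corollary}
For $d\gs2$, no finite collection of norms forces Poissonian pair correlations with respect to all norms.
\end{corollary}

Non-trivial implications between finitely many norms do exist. Let $B_1=[-1,1]^2$, and let $B_2,B_3\subseteq B_1$ be the hexagons cut out by $|x+y|\ls\frac32$ and $|x-y|\ls\frac32$. The octagon $B_0=B_2\cap B_3$ satisfies $\|\cdot\|_{B_0}^z=\|\cdot\|_{B_2}^z+\|\cdot\|_{B_3}^z-\|\cdot\|_{B_1}^z$.

Theorem \ref{plane} shows, for instance, that a sequence in $\bT^2$ with Poissonian pair correlations in $\ell^p$ for every prime $p$ has them for every $p\in[1,\infty]$. This becomes false if the primes are replaced by the squares.

\subsection{Notation}
We write $f\ll g$ or $f=\mathcal{O}(g)$ if $|f|\ls Cg$ for a constant $C$, which may always depend on $d$ and may change between occurrences. The $\ell^p$ norm is $\|\cdot\|_p$, and $\Log$ is the principal logarithm. A measurable function $h:\bR^d\to\bR$ is a \emph{profile} if it is even and $h(y)\ll(1+\|y\|_\infty)^{-d-1}$. It is \emph{invisible to $B$} if
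\[
\int_{sB}h(y)\dd y=0\qquad\text{for all }s>0,
\]
that is, if the image of the measure $h(y)\dd y$ under $\|\cdot\|_B$ is zero.

\subsection{Further questions}
For $d\gs3$ our description of the sets of Poissonian exponents is incomplete, since the two parts of Theorem \ref{general} do not meet.

$\bullet$ Is the condition in Theorem \ref{general}(i) also sufficient? In particular, can a sequence in $\bT^3$ have Poissonian pair correlations in $\ell^p$ for all integers $p\gs1$ without having them for all real $p\gs1$?

$\bullet$ Our examples are random. Is there a naturally occurring sequence in $\bT^2$ that separates the maximum norm from the Euclidean norm?

\section{Properties of the measures $\nu_N$}

By a \emph{limit measure} of a sequence we mean a vague limit of a subsequence of $(\nu_N)$. Part (ii) of the next proposition comes from writing the pair correlation as the second moment of a local counting function and applying the Cauchy--Schwarz inequality. The same device is used to prove uniform distribution in \cite{ma} and \cite[Section 3]{hz}.

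\begin{proposition}\label{limits}
Suppose that $\xn$ is $B$-Poissonian, and let $C$ be any ball.
\begin{itemize}
\item[(i)] The sequence is $C$-Poissonian if and only if $\nu(sC)=\lambda(sC)$ for all $s>0$ and all limit measures $\nu$.
\item[(ii)] Every limit measure satisfies $\nu(sC)\ll s^d$ for all $s>0$, and $\nu(sC)/\lambda(sC)\to1$ as $s\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{def} the measures $\nu_N$ are uniformly bounded on each compact set, so every subsequence has a vaguely convergent subsequence. Along a subsequence with limit $\nu$ we have, for $s'<s<s''$,
\[
\nu(s'C)\ls\liminf\nu_N(sC)\ls\limsup\nu_N(sC)\ls\nu(s''C).
\]
Both implications follow, since $\lambda(sC)$ is continuous in $s$.

(ii) The first claim follows from (i), because $C$ lies in a dilate of $B$. For a complex-valued $f\in C_c(\bR^d)$ put $\tilde f(y)=\overline{f(-y)}$. For large $N$,
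\[
\int f*\tilde f\dd(\nu_N+\delta_0)=\int_{\bT^d}\Big|\sum_{n\ls N}f\big(N^{1/d}(\!(t-x_n)\!)\big)\Big|^2\dd t\gs\Big|\int f\dd\lambda\Big|^2 .
\]
Hence the signed measure $\kappa=\nu+\delta_0-\lambda$ is positive definite. Fix $f\gs0$ with integral $1$ and let $\psi=f*\tilde f$. Then $\kappa*\psi$ is a continuous positive definite function, so by Bochner's theorem it is the Fourier transform of a finite measure $\eta$. By the Riemann--Lebesgue lemma and dominated convergence, its mean value over $sC$ tends to $\eta(\{0\})$ as $s\to\infty$. In other words,
\[
\frac1{\lambda(sC)}\int\one_{sC}*\psi\dd\nu\longrightarrow1+\eta(\{0\}).
\]
If $\psi$ is supported in $rC$, then $\one_{(s-r)C}\ls\one_{sC}*\psi\ls\one_{(s+r)C}$ for $s>r$. Thus $\nu(sC)/\lambda(sC)$ has the same limit. This limit does not depend on $C$, and the choice $C=B$ shows that it equals $1$.
\end{proof}

\section{Sequences with prescribed profiles}

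All our examples come from the following proposition.

\begin{proposition}\label{realise}
Let $d\gs2$ and let $h_1,h_2,\ldots$ be profiles. There is a sequence in $\bT^d$ which is $B$-Poissonian precisely for those balls $B$ to which every $h_i$ is invisible.
\end{proposition}

Point processes with a prescribed pair correlation close to the Poissonian one are constructed in \cite{as,kls}. We need a single sequence that works for all $N$, and we assemble it from independent cells, in the spirit of the example of Baddeley and Silverman \cite{bs}.

\begin{proof}
After multiplying each profile by a positive constant, we may assume that $|h_i(y)|\ls8^{-d-2}(1+\|y\|_\infty)^{-d-1}$. Choose $\iota:\mathbb{N}\to\mathbb{N}$ so that every value is taken on arbitrarily long runs of consecutive integers.

\smallskip
\noindent\textbf{Step 1: Cells.} Let $Q$ be a cube, equipped with normalised Lebesgue measure, and let $H:Q^2\to[-e^{-1},e^{-1}]$ be symmetric. We define a random finite subset of $Q$, called a \emph{cell}. It has $n$ points, located at $y_1,\ldots,y_n$, with probability $\frac1{n!}J_n(y_1,\ldots,y_n)\dd y_1\cdots\dd y_n$, where
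\[
J_0=e^{-1}+\tfrac12\iint H,\qquad J_1(x)=e^{-1}-\int H(x,y)\dd y,\qquad J_2=e^{-1}+H,
\]
and $J_n=e^{-1}$ for $n\gs3$. These weights are non-negative and have total mass $1$. For $H=0$ they describe a Poisson process of mean $1$. Comparing with that case, we see that the cell has intensity $1$ and second factorial moment density $1+H$. The fourth moment of its size is $\mathcal{O}(1)$.

\smallskip
\noindent\textbf{Step 2: The sequence.} For $k\gs1$ let $I_k=[2^{dk},2^{d(k+1)})$, an interval of length $\ell_k=(2^d-1)2^{dk}$. Let $T(w)=\prod_{i\ls d}(1-|w_i|)$ be the density on $[-1,1]^d$ of the difference of two independent uniform points of the unit cube. Put
\[
W_1=\{\|w\|_\infty\ls\tfrac12\},\qquad W_j=\{\tfrac14<\|w\|_\infty\ls\tfrac12\}\quad(j\gs2).
\]
For every $1\ls j\ls k$ and every dyadic cube $Q\subseteq[0,1)^d$ of side $2^{j-k}$, take $(2^d-1)2^{(d-1)j}$ cells in $Q$, with
\[
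H(x,y)=2^{(d+1)j}\,\frac{h_{\iota(k)}(2^jw)}{T(w)}\,\one_{W_j}(w),\qquad w=2^{k-j}(x-y).
\]
Our normalisation gives $|H|\ls4^{d+1}2^d8^{-d-2}<e^{-1}$. There are $2^{-j}\ell_k$ cells for the pair $(j,k)$. Each of their points receives an arrival time, uniformly distributed in $I_k$, and all cells and times are independent. Let $\xn$ be the list of all points in order of arrival.

Write $N(t)$ for the number of points that have arrived by time $t$, and set
\[
\mu_t=\frac1t\sum_{\substack{m,n\ls N(t)\\ m\ne n}}\delta_{t^{1/d}(\!(x_m-x_n)\!)} .
\]
Let $\theta_k(t)$ be the proportion of $I_k$ lying in $[0,t]$. The points present at time $t$ have constant intensity on $\bT^d$, equal to
\[
\bE N(t)=\sum_k\theta_k(t)\ell_k(1-2^{-k})\sim t .
\]
Their second factorial moment density is the square of this intensity plus the contributions of the functions $H$. In the variable $y=2^jw$, the cells belonging to $(j,k)$ contribute $\theta_k(t)^2\ell_k\,h_{\iota(k)}(y)\one_{2^jW_j}(y)\dd y$ to the expected measure of differences. The sets $2^jW_j$ with $j\ls k$ partition $[-2^{k-1},2^{k-1}]^d$. Hence, for a bounded Borel set $A$ and large $t$,
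\begin{equation}\label{mean}
\bE\mu_t(A)=\Big(\frac{\bE N(t)}{t}\Big)^2\lambda(A)+\sum_k\frac{\theta_k(t)^2\ell_k}{t}\int_{2^kt^{-1/d}A}h_{\iota(k)}(y)\dd y .
\end{equation}
Only indices with $2^{dk}\ls t$ occur, so $\bE\mu_t(A)\ll\lambda(A)$.

\smallskip
\noindent\textbf{Step 3: The variance.} Let $A\subseteq[-r,r]^d$, and write $t\mu_t(A)=\sum_{a,b}Z_{ab}$, where $Z_{ab}$ counts the pairs whose first point lies in the cell $a$ and whose second lies in the cell $b$. There are $\mathcal{O}(t)$ cells involved, and $Z_{ab}$ is independent of $Z_{a'b'}$ unless $\{a,b\}$ meets $\{a',b'\}$. Therefore
\[
\operatorname{Var}\big(t\mu_t(A)\big)\ls\sum_a\bE\Big(\sum_b(Z_{ab}+Z_{ba})\Big)^2\ls4\sum_a\bE\Big(|a|^2+\sum_{x\in a}M_x\Big)^2 .
\]
Here $M_x$ counts the points of the other cells that have arrived by time $t$ and lie within $\ell^\infty$ distance $rt^{-1/d}$ of $x$. Conditionally on $a$, Step 1 and independence give $\bE M_x\ls(2r)^d$ and $\bE M_x(M_x-1)\ls2(2r)^{2d}$. Each term of the last sum is thus $\mathcal{O}_r(1)$, and $\operatorname{Var}\mu_t(A)\ll_r1/t$. We also have $\operatorname{Var}N(t)\ll t$.

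By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $N(t)\sim t$ and
\begin{equation}\label{conc}
\mu_{n^2}(A)-\bE\mu_{n^2}(A)\longrightarrow0\qquad(n\to\infty)
\end{equation}
for all boxes $A$ with rational vertices. Fix such an outcome in which the arrival times are distinct. Since $\bE\mu_t$ has bounded density, approximation from inside and outside extends \eqref{conc} to all bounded convex sets $A$ at once.

\smallskip
\noindent\textbf{Step 4: Conclusion.} With $N=N(t)$ we have $\mu_t(A)=(N/t)\,\nu_N((N/t)^{1/d}A)$. The number of pairs within a given distance increases both with the distance and with time, and $(n+1)^2/n^2\to1$. Together with \eqref{conc}, this shows that the sequence is $B$-Poissonian if and only if
\begin{equation}\label{crit}
\bE\mu_{n^2}(sB)\longrightarrow\lambda(sB)\qquad\text{for all }s>0.
\end{equation}
Put $G_i(s)=\int_{sB}h_i$. If every $G_i$ vanishes, then \eqref{crit} follows from \eqref{mean}. Conversely, assume \eqref{crit} and fix $i$. Take $t=2^{dK}$ in \eqref{mean}, where $K\to\infty$ through even integers preceded by longer and longer runs on which $\iota=i$. The functions $G_1,G_2,\ldots$ are uniformly bounded, so we obtain
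\[
\Gamma(s):=\sum_{l\gs1}2^{-dl}G_i(2^{-l}s)=0\qquad\text{for all }s>0.
\]
Hence $G_i(s)=2^d\Gamma(2s)-\Gamma(s)=0$.
\end{proof}

\section{Proof of Theorem \ref{finite}}

Let $V_z$ be the span of $\|\cdot\|_{B_1}^z,\ldots,\|\cdot\|_{B_k}^z$, and let $r=\max_{z\in\bR}\dim V_z$. After relabelling $B_1,\ldots,B_k$, we can find non-zero vectors $e_1,\ldots,e_r$ such that
\[
\Delta(z)=\det\big(\|e_i\|_{B_j}^z\big)_{1\ls i,j\ls r}
\]
does not vanish identically. As $\Delta$ is entire, it has only countably many zeros, and for every other real $z$ the first $r$ functions form a basis of $V_z$.

\subsection{Condition (ii) is sufficient}
Assume (ii), and let $e_0=x\ne0$ be arbitrary. The determinant $\det(\|e_i\|_{B_j}^z)_{0\ls i,j\ls r}$ vanishes for all but countably many $z$, hence for all $z$. Expansion along the row $i=0$ gives a finite identity
\[
\sum_{j=0}^r\sum_lc_{jl}\big(a_{jl}\|x\|_{B_j}\big)^z=0 .
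\]
Here $c_{jl}\in\bR$ and $a_{jl}>0$ do not depend on $x$ or $z$, and $\sum_lc_{0l}a_{0l}^z=\Delta(z)$. Distinct exponential functions of $z$ are linearly independent, so the coefficients attached to each value of $a_{jl}\|x\|_{B_j}$ add up to zero. Consequently
\begin{equation}\label{indicators}
\sum_{j=0}^r\sum_lc_{jl}\one_{(s/a_{jl})B_j}(x)=0\qquad(x\neq0,\ s>0).
\end{equation}

Let $\xn$ be $B_j$-Poissonian for $j=1,\ldots,k$, let $\nu$ be a limit measure, and put $\sigma=\nu-\lambda$. By Proposition \ref{limits}, $\sigma$ gives mass zero to the origin and to every dilate of $B_1,\ldots,B_k$. Moreover, the right-continuous function
\[
\varphi(u)=e^{-du}\sigma(e^uB_0)
\]
is bounded on $\bR$ and tends to $0$ as $u\to+\infty$. Integrating \eqref{indicators} against $\sigma$ yields
\[
\sum_lc_{0l}a_{0l}^{-d}\varphi(u-\log a_{0l})=0\qquad(u\in\bR).
\]
The distributional Fourier transform of $\varphi$ is therefore supported on the discrete set of real $\xi$ with $\Delta(-d-i\xi)=0$. If $\chi$ is a Schwartz function whose Fourier transform has compact support, then $\varphi*\chi$ is bounded and has finite spectrum, so it is a trigonometric polynomial. It also tends to $0$ at $+\infty$, and so it vanishes. As $\chi$ was arbitrary, $\varphi=0$. Proposition \ref{limits}(i) now shows that the sequence is $B_0$-Poissonian.

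\subsection{Condition (ii) is necessary}
By Proposition \ref{realise}, the following lemma completes the proof. It is an analogue of the existence of functions whose X-rays vanish in finitely many given directions \cite{ssw}.

\begin{lemma}\label{ghost}
If condition {\rm(ii)} of Theorem \ref{finite} fails, then some profile is invisible to $B_1,\ldots,B_k$ but not to $B_0$.
\end{lemma}

\begin{proof}
For a tuple $\mathbf y=(y_0,\ldots,y_r)$ of non-zero vectors, define the signed measure
\[
\sigma_{\mathbf y}=\sum_\pi\operatorname{sgn}(\pi)\,\delta_{a_\pi y_{\pi(0)}},\qquad a_\pi=\prod_{j=1}^r\|y_{\pi(j)}\|_{B_j},
\]
where $\pi$ runs over the permutations of $\{0,\ldots,r\}$. For every ball $C$,
\begin{equation}\label{det}
\int\|x\|_C^z\dd\sigma_{\mathbf y}(x)=\det\big(\|y_i\|_C^z,\ \|y_i\|_{B_1}^z,\ \ldots,\ \|y_i\|_{B_r}^z\big)_{0\ls i\ls r}.
\end{equation}
If $C$ is one of $B_1,\ldots,B_k$, this is zero for all real $z$, since $\dim V_z\ls r$.

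As (ii) fails, there is a $z_0$ with $\Delta(z_0)\neq0$ and $\|\cdot\|_{B_0}^{z_0}\notin V_{z_0}$. For $C=B_0$ and $z=z_0$, the determinant \eqref{det} is then non-zero at some $\mathbf y$. It keeps its sign on a product $U=U_0\times\cdots\times U_r$ of small closed cubes avoiding the origin.

The factor $a_\pi$ does not depend on $y_{\pi(0)}$, and it is bounded away from $0$ and $\infty$ on $U$. Integrating first over $y_{\pi(0)}$, we see that $\int_U\sigma_{\mathbf y}\dd\mathbf y$ has a bounded density $h$ with compact support in $\bR^d\setminus\{0\}$. For $1\ls j\ls k$, the image of $h(x)\dd x$ under $\|\cdot\|_{B_j}$ has compact support and vanishing moments, so it is zero. On the other hand, $\int h(x)\|x\|_{B_0}^{z_0}\dd x\neq0$. The required profile is $h(x)+h(-x)$.
\end{proof}

We also record the fact about $\ell^p$ norms that was used in the introduction.

\begin{lemma}\label{indep}
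For $d\gs2$ and real $z\neq0$, the functions $\|\cdot\|_p^z$, $1\ls p\ls\infty$, are linearly independent.
\end{lemma}

\begin{proof}
At $(1,t,0,\ldots,0)$ with $t\to0^+$, their values are $1+(z/p)t^p+\mathcal{O}(t^{2p})$ for $p<\infty$, and $1$ for $p=\infty$. In a vanishing linear combination the coefficients therefore sum to zero. If they are not all zero, the least finite $p$ that occurs leaves an uncancelled term of order $t^p$.
\end{proof}

\section{Proof of Theorems \ref{plane} and \ref{general}}

Since $\gamma_2=1$, it is enough to prove Theorem \ref{general}.

\subsection{Proof of Theorem \ref{general}(i)}
As $p'\to p$ in $[1,\infty]$, the ratio $\|x\|_{p'}/\|x\|_p$ tends to $1$ uniformly in $x\neq0$. By \eqref{def}, $P$ is therefore closed.

For the second assertion we follow the classical complex-analytic proof of M\"untz's theorem \cite[Chapter 15]{ru}, which requires us to continue $\|x\|_p$ to complex $p$. Write $\alpha=\alpha_d$ and
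\[
\Omega_c=\{p\in\mathbb{C}:\ \re p>c+|\im p|\cot\alpha\}.
\]

\begin{lemma}\label{sector}
There are $c>1$ and a connected open set $U\supseteq[1,\infty)\cup\Omega_c$ such that, for every $x\neq0$, the function $p\mapsto\|x\|_p$ extends holomorphically to $U$. The extension satisfies $\re\|x\|_p\gg\|x\|_\infty$, uniformly in $x$ and in $p\in U$.
\end{lemma}

\begin{proof}
We have $\|x\|_p=\|x\|_\infty S(p)^{1/p}$, where $S(p)=1+\sum_ie^{-pv_i}$ with at most $d-1$ numbers $v_i\gs0$. Consider the real-linear functional $\ell(\zeta)=\im(e^{i\alpha}\bar\zeta)$, for which $\ell(1)=\sin\alpha$. Let $p\in\Omega_{1/2}$ with $\im p\gs0$. For $v\gs0$ and $y=v\im p$,
\[
\ell(e^{-pv})=e^{-v\re p}\sin(\alpha+y).
\]
If this is negative, then $y\gs\pi/2$, so that $v\gs\pi/(2|p|)$ and $e^{-v\re p}\ls e^{-y\cot\alpha}e^{-\pi/(4|p|)}$. The minimum of $e^{-y\cot\alpha}\sin(\alpha+y)$ over $y\gs0$ is attained at $y=\pi$ and equals $-\sin\alpha/(d-1)$. Hence
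\[
\ell(S(p))\gs\big(1-e^{-\pi/(4|p|)}\big)\sin\alpha\gg1/|p| .
\]
By conjugation, it follows that $S(p)\notin(-\infty,0]$ and $1/|p|\ll|S(p)|\ls d$ on all of $\Omega_{1/2}$. Thus $L(p)=p^{-1}\Log S(p)$ is holomorphic there, and $L(p)\ll|p|^{-1}\log(2+|p|)$ uniformly in $x$.

For large $c$ this gives $|L|\ls1$ on $\Omega_c$. Since $L$ is real on the real axis, Cauchy's estimates give $|\im L|\ls1$ on a thin rectangle around $[1,c+1]$ that does not depend on $x$. On the union $U$ of these two sets, $\|x\|_\infty e^{L(p)}$ is the required extension.
\end{proof}

Suppose now that $\sum_{p\in P}p^{-\gamma_d}=\infty$. Let $\nu$ be a limit measure, $\sigma=\nu-\lambda$ and $a>0$. By Lemma \ref{sector} and Proposition \ref{limits},
\[
F(p)=\int e^{-a\|x\|_p}\dd\sigma(x)
\]
is bounded and holomorphic on $U$, and it vanishes on $P\setminus\{\infty\}$. If $P$ has a finite accumulation point, then $F=0$. Otherwise we use the map $p\mapsto(p-c)^{\gamma_d}$, which takes $\Omega_c$ conformally onto the right half-plane. The images of the zeros violate the Blaschke condition, so again $F=0$.

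This holds for every $a>0$. By uniqueness of Laplace transforms, the image of $\sigma$ under $\|\cdot\|_p$ vanishes for every $p\in[1,\infty)$. Proposition \ref{limits}(i) gives $[1,\infty)\subseteq P$, and $\infty\in P$ because $P$ is closed. \qed

\subsection{An interpolation lemma}
Let $\Lambda\subseteq[1,\infty)$ satisfy $\sum_{p\in\Lambda}1/p<\infty$. From now on, constants may depend on $\Lambda$. We use a multiplier of the kind familiar from M\"untz--Sz\'asz theory, compare \cite{lk}:
\[
\Phi(\zeta)=\Big(\frac{\sinh\zeta}{\zeta}\Big)^2\prod_{p\in\Lambda}\Big(1-\frac{\zeta^2}{p^2}\Big)\Big(\frac{\sinh(2\zeta/p)}{2\zeta/p}\Big)^2 .
\]
This is an entire function of exponential type at most $\tau=2+6\sum_{p\in\Lambda}1/p$. It has simple zeros at the points of $\Lambda$, and $\Phi(0)=1$.

For real $x$ we have $(1+x^2)\sin^2(2x)\ls4x^2$. This is obvious for $|x|\gs1$, and for $|x|<1$ it follows from $|\sin x|\ls|x|\ls|\tan x|$. Hence $|\Phi(iy)|\ls(\sin y/y)^2$ for real $y$, and by the Paley--Wiener theorem
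\[
\Phi(\zeta)=\int\phi(v)e^{-\zeta v}\dd v
\]
with a bounded real function $\phi$ supported in $[-\tau,\tau]$. The identity
\[
\frac{e^{-\zeta v}-e^{-pv}}{\zeta-p}=-\int_0^ve^{-ps-\zeta(v-s)}\dd s
\]
then gives
\begin{equation}\label{divided}
\frac{\Phi(\zeta)-\Phi(p)}{\zeta-p}=\int\phi_\zeta(s)e^{-ps}\dd s,\qquad
\phi_\zeta(s)=\begin{cases}-\int_s^\infty\phi(v)e^{-\zeta(v-s)}\dd v,&s\gs0,\\[1mm] \int_{-\infty}^s\phi(v)e^{-\zeta(v-s)}\dd v,&s<0.\end{cases}
\end{equation}
Put $\psi_\zeta=\phi_\zeta-\phi\int\phi_\zeta$. This function is supported in $[-\tau,\tau]$, has integral zero, and is $\mathcal{O}(e^{\tau\re\zeta})$ for $\re\zeta\gs0$. For $p\in\Lambda$, the first formula in \eqref{divided} remains true with $\psi_\zeta$ in place of $\phi_\zeta$.

Finally, let $D=\{\zeta:\re\zeta\gs\frac12,\ |\im\zeta|\ls\re\zeta\}$, whose interior contains $\Lambda$. On the two rays of $\partial D$ the number $\zeta^2$ is purely imaginary, so the product formula for $\sinh$ gives $|\Phi(\zeta)|\gs1$. On the remaining segment $\Phi$ has no zeros. Thus $|\Phi|\gg1$ on $\partial D$.

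\begin{lemma}\label{interp}
Let $g$ be holomorphic in a neighbourhood of $D$, with $|g(\zeta)|\ls Ae^{-\beta\re\zeta}$ on $D$, and let $b\ls\beta-\tau-1$. With $\partial D$ positively oriented, put
\[
(\mathcal{T}_bg)(v)=\frac1{2\pi i}\int_{\partial D}\frac{e^{b\zeta}g(\zeta)}{\Phi(\zeta)}\,\psi_\zeta(v-b)\dd\zeta .
\]
Then $\mathcal{T}_bg$ is supported in $[b-\tau,b+\tau]$, has integral zero, and satisfies
\[
\mathcal{T}_bg\ll Ae^{-(\beta-b)/2},\qquad\int(\mathcal{T}_bg)(v)e^{-pv}\dd v=g(p)\quad(p\in\Lambda).
\]
\end{lemma}

\begin{proof}
The integrand is $\mathcal{O}(Ae^{-(\beta-b-\tau)\re\zeta})$, which gives the bound. The support and the vanishing integral are inherited from $\psi_\zeta$. For $p\in\Lambda$, \eqref{divided} and Cauchy's formula give
\[
\int(\mathcal{T}_bg)(v)e^{-pv}\dd v=\frac{e^{-bp}}{2\pi i}\int_{\partial D}\frac{e^{b\zeta}g(\zeta)}{\zeta-p}\dd\zeta=g(p).\qedhere
\]
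\end{proof}

\subsection{Profiles invisible to infinitely many norms}

\begin{proposition}\label{infinite}
Let $\Lambda$ be as above and $q\in\Lambda$. There is a profile that is invisible to the $\ell^p$ ball for every $p\in(\Lambda\setminus\{q\})\cup\{\infty\}$, but not to the $\ell^q$ ball.
\end{proposition}

\begin{proof}
We use the coordinates
\begin{equation}\label{coords}
x=e^u\big(1,e^{-v},e^{-\omega_3v},\ldots,e^{-\omega_dv}\big),\qquad u\in\bR,\quad v\gs v_0,\quad\omega\in[2,3]^{d-2},
\end{equation}
where $v_0=4\log(2d)$; the variable $\omega$ is absent if $d=2$. With $Y(s)=e^{-s}+\sum_{i\gs3}e^{-\omega_is}$ we have
\[
\|x\|_\infty=e^u,\qquad\|x\|_p=e^u(1+Y(pv))^{1/p}.
\]
All estimates below are uniform in $\omega$, which we omit from the notation.

For $\re\zeta>\frac14$ we have $|Y(\zeta v)|\ls de^{-v\re\zeta}\ls\frac12$. Let $L=\Log(1+Y(\zeta v))$, and for $w\in\mathbb{C}$ write
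\begin{equation}\label{expand}
e^{wL/\zeta}=1+\frac w\zeta\big(e^{-\zeta v}+R(w,\zeta,v)\big),\qquad R=L-e^{-\zeta v}+\sum_{j\gs2}\Big(\frac w\zeta\Big)^{j-1}\frac{L^j}{j!}.
\end{equation}
The remainder $R$ is entire in $w$ and holomorphic in $\zeta$. Since $\omega_i\gs2$, we have
\begin{equation}\label{Rbound}
R(w,\zeta,v)\ll(1+|w|)\exp\big(C|w|e^{-v/2}\big)\,e^{-2v\re\zeta}\qquad(\zeta\in D).
\end{equation}

We begin with a function of $v$ that deals with the main term $e^{-pv}$ in \eqref{expand}, and we then correct repeatedly for $R$. Each correction is placed one unit further to the right, which makes the process converge for every $w$.

Let $b_n=b_0+n$ with $b_0=v_0+3\tau+2$, and put $m_0(w,v)=\psi_q(v-b_0)$. By \eqref{divided}, the numbers
\[
c_p=\int m_0(w,v)e^{-pv}\dd v\qquad(p\in\Lambda)
\]
vanish for $p\neq q$, while $c_q=e^{-b_0q}\Phi'(q)$ is real and non-zero. Define recursively
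\[
g_n(w,\zeta)=-\int m_n(w,v)R(w,\zeta,v)\dd v,\qquad m_{n+1}(w,\cdot)=\mathcal{T}_{b_{n+1}}g_n(w,\cdot),
\]
and let $M_n(w)=\sup_v|m_n(w,v)|$. Since $m_n$ is supported in $[b_n-\tau,b_n+\tau]$, the bound \eqref{Rbound} shows that Lemma \ref{interp} applies with $\beta=2(b_n-\tau)$ and $b=b_n+1$. It gives
\[
M_{n+1}(w)\ls C(1+|w|)\exp\big(C|w|e^{-n/2}\big)e^{-n/2}M_n(w).
\]
Iterating, and using $(1+|w|)^n\ls n!\,e^{1+|w|}$, we obtain
\[
M_n(w)\ll e^{C|w|}C^nn!\,e^{-n(n-1)/4}\ll e^{C|w|-n^2/5}.
\]
Hence $m=\sum_{n\gs0}m_n$ is entire in $w$, is supported in $v\gs v_0$, and satisfies
\begin{equation}\label{mbound}
m(w,v)\ll e^{C|w|-v^2/10},\qquad\int m(w,v)\dd v=0 .
\end{equation}
For $p\in\Lambda$, Lemma \ref{interp} gives $\int m_{n+1}e^{-pv}\dd v=-\int m_nR(w,p,v)\dd v$. Summing over $n$ and using \eqref{expand}, we arrive at
\begin{equation}\label{exact}
\int m(w,v)(1+Y(pv))^{w/p}\dd v=\frac wp\,c_p\qquad(p\in\Lambda,\ w\in\mathbb{C}).
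\end{equation}

Now set
\[
K(u,v,\omega)=\frac1{2\pi}\int_{\bR}m(iz,v)e^{-z^2-izu}\dd z .
\]
Moving the line of integration to $\im z=\pm d$ and using \eqref{mbound}, we get $K\ll e^{-d|u|-v^2/10}$. Define $h$ by $h(x)\dd x=K\dd u\dd v\dd\omega$ on the region \eqref{coords}, and $h=0$ elsewhere. The Jacobian of \eqref{coords} has absolute value $v^{d-2}\exp(du-v-v\sum_i\omega_i)$, so
\[
h(x)\ll e^{-d|u|-du}=\min\big(1,\|x\|_\infty^{-2d}\big).
\]
By Fourier inversion, \eqref{mbound} and \eqref{exact}, we have for real $z$
\[
\int h(x)\|x\|_\infty^{iz}\dd x=0,\qquad\int h(x)\|x\|_p^{iz}\dd x=\frac{c_p}{p}\,ize^{-z^2}\quad(p\in\Lambda).
\]
These are the Fourier transforms of the images of $h(x)\dd x$ under $\log\|\cdot\|_p$. The images therefore vanish for $p\in(\Lambda\setminus\{q\})\cup\{\infty\}$, while the image for $p=q$ is a non-zero real measure. The function $\re(h(x)+h(-x))$ is the required profile.
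\end{proof}

\subsection{Proof of Theorem \ref{general}(ii)}
If $P=[1,\infty]$, apply Proposition \ref{realise} with all $h_i=0$. Now let $P$ be closed and satisfy \eqref{muntz}. For a profile $h$, let $Z(h)$ be the set of $p\in[1,\infty]$ such that $h$ is invisible to the $\ell^p$ ball. This set is closed, by dominated convergence.

For each $q\in[1,\infty]\setminus P$ there is a profile $h_q$ with $P\subseteq Z(h_q)$ and $q\notin Z(h_q)$. If $q<\infty$, this is Proposition \ref{infinite} with $\Lambda=(P\setminus\{\infty\})\cup\{q\}$. If $q=\infty$, then the closed set $P$ is bounded, hence finite by \eqref{muntz}. In that case we apply Lemmas \ref{ghost} and \ref{indep}, taking for $B_0$ the $\ell^\infty$ ball and for $B_1,\ldots,B_k$ the $\ell^p$ balls with $p\in P\cup\{1\}$.

The complements of the sets $Z(h_q)$ form an open cover of $[1,\infty]\setminus P$, and this cover has a countable subcover. Hence $P=\bigcap_{i\gs1}Z(h_{q_i})$ for suitable $q_1,q_2,\ldots$. By Proposition \ref{realise}, there is a sequence in $\bT^d$ whose set of Poissonian exponents is exactly $P$. \qed

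\end{document}
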